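# Spatial uniformity beyond quadratic Lyapunov functions: the sharp $\ell^p$ criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arcak proved that solutions of a reaction–diffusion system become spatially uniform if $J-\lambda_2D$ is contracting in a suitable Euclidean norm. We extend his theorem to non-quadratic Lyapunov functions, on every domain and every graph. In particular, it suffices that
$$J-\frac{4(p-1)}{p^2}\,\lambda_2D$$
be contracting in a weighted $\ell^p$ norm. We prove that the factor $4(p-1)/p^2$ is optimal for every $p\in[1,\infty]$, both for smooth domains in $\mathbb R^3$ and for weighted graphs. For $\ell^p$ norms, this gives a sharp answer to the problem, posed by Aminzare and Sontag, of extending Arcak's theorem to non-Euclidean norms.

## 1. Introduction

Consider
$$\partial_t x=f(x)-DLx,\qquad x(t,\xi)\in\mathbb R^n,\quad \xi\in\Omega, \tag{1}$$
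where $D$ is a real $n\times n$ matrix and $L$ acts componentwise. We treat two settings together.

* **Domains.** $\Omega$ is a bounded connected domain with smooth boundary, and $L=-\Delta$ with Neumann conditions.
* **Graphs.** $\Omega$ is a finite connected graph with weights $w_{ab}=w_{ba}\ge0$, and $(Lv)_a=\sum_b w_{ab}(v_a-v_b)$.

Let $\lambda_2>0$ be the second eigenvalue of $L$, and let $\bar x$ be the spatial mean of $x$. The field $f$ is $C^1$ near a convex set $\mathcal X$, and $J=f'$. Solutions take values in $\mathcal X$ and are classical. On a domain this means continuous on $[0,\infty)\times\overline\Omega$ and $C^{1,2}$ on $(0,\infty)\times\overline\Omega$. By *uniformity* we mean exponential decay of $x-\bar x$ for every solution.

The matrix measure of a norm is $\mu(A)=\lim_{h\downarrow0}(\|I+hA\|-1)/h$. We write $|\cdot|_p$, $\|\cdot\|_p$ and $\mu_p$ for the $\ell^p$ norm, its operator norm and its measure, and $|\cdot|=|\cdot|_2$.

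### Previous results

Improving the Lipschitz conditions of Othmer and of Conway, Hoff and Smoller [2], Arcak [1] proved uniformity whenever there are $P=P^T\succ0$ and $\epsilon>0$ with
$$P(J(x)-\lambda_2D)+(J(x)-\lambda_2D)^TP\preceq-\epsilon I\quad(x\in\mathcal X),\qquad PD+D^TP\succeq0. \tag{2}$$
Shafi, Aminzare, Arcak and Sontag [3] extended this quadratic test to more general diffusion operators.

For non-Euclidean norms and diagonal $D\succeq 0$, Aminzare and Sontag obtained two kinds of results.

* On every domain, $\sup\mu(J)<0$ in a diagonally weighted $\ell^p$ norm suffices [4]. This condition gains nothing from diffusion.
* The condition $\sup\mu(J-\lambda_2D)<0$ suffices in special geometries. These include an interval, with weighted $\ell^1$ norms [6], and certain graphs such as paths and complete graphs [5].

They state the general non-Euclidean problem as open, for both graphs and domains (see the introduction of the arXiv version of [6]).

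Jafarpour, Cisneros-Velarde and Bullo [7] later proposed a global synchronization test based on $\mu_p(J)$, for all $p$ and all undirected graphs. We show below that the test "$\sup\mu_p(J)<\lambda_2$ with $D=I$" is invalid for every $p\ne2$. Section 6 gives a counterexample for $p=\infty$ that can be checked by hand.

### New results

**Theorem 1 (non-quadratic criterion).** Let $W:\mathbb R^n\to[0,\infty)$ be $C^1$, let $\Phi:\mathbb R^n\to\mathbb R^m$ be continuous and odd, and let $c>0$. Suppose that for all $z,z'\in\mathbb R^n$ and $x\in\mathcal X$,
$$(\nabla W(z)-\nabla W(z'))^TD(z-z')\ge|\Phi(z)-\Phi(z')|^2, \tag{A}$$
$$\nabla W(z)^TJ(x)z-\lambda_2|\Phi(z)|^2\le-cW(z). \tag{B}$$
Then, for every solution of (1), the quantity
$$V(t)=\iint_{\Omega\times\Omega} W\big(x(t,\xi)-x(t,\eta)\big)\,d\xi\,d\eta$$
satisfies $V(t)\le e^{-ct}V(0)$.

Arcak's theorem is the case $W(z)=\frac12z^TPz$ and $\Phi(z)=S^{1/2}z$, where $S=\frac12(PD+D^TP)$.

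Put
$$\theta_p=\frac{4(p-1)}{p^2},\qquad \theta_\infty=0.$$
Thus $\theta_2=1$, and $\theta_p<1$ for $p\ne2$.

**Theorem 2 ($\ell^p$ criterion).** Let $1<p<\infty$. Let $Q$ be invertible, with $QDQ^{-1}$ diagonal and nonnegative. Suppose that
$$\mu_p\big(Q(J(x)-\theta_p\lambda_2D)Q^{-1}\big)\le-c<0\qquad(x\in\mathcal X).$$
Then every solution of (1) satisfies
$$\|Q(x(t)-\bar x(t))\|_{L^p(\Omega;\ell^p)}\le2e^{-ct}\,\|Q(x(0)-\bar x(0))\|_{L^p(\Omega;\ell^p)}.$$

**Theorem 3 (sharpness).** Let $1\le p\le\infty$ and $\theta>\theta_p$. There are a smooth bounded connected domain $\Omega\subset\mathbb R^3$, an integer $n$ and a smooth $f:\mathbb R^n\to\mathbb R^n$ with
$$\sup_{\mathbb R^n}\mu_p(J)\le\sup_{\mathbb R^n}\|J\|_p<\theta\lambda_2,$$
such that (1) with $D=I$ has a nonconstant steady state. The same holds with $\Omega$ a weighted graph.

Thus $\theta_p$ is the largest factor valid for all $\Omega$ and $n$. At $p=1,\infty$, the condition of [4] is optimal in this sense. Special geometries can allow larger factors, as [5, 6] show.

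The next result shows that Theorem 1 goes strictly past the boundary of Arcak's condition whenever some norm, of any kind, is still contracting there.

**Theorem 4 (strict improvement).** Let $J$ be bounded on $\mathcal X$, and let $\lambda>0$. Suppose that $P=P^T\succ0$ satisfies $PD+D^TP\succ0$ and
$$P(J(x)-\lambda D)+(J(x)-\lambda D)^TP\preceq0\qquad(x\in\mathcal X).$$
Suppose also that $\sup_{\mathcal X}\mu(J-\lambda D)<0$ for some norm. Then there is $\lambda'<\lambda$ such that uniformity in $L^2$ holds on every $\Omega$ with $\lambda_2\ge\lambda'$.

Section 3 gives two applications. In Arcak's own Goodwin example, we strictly lower the best threshold obtainable from (2). In an example with $n$ species, (2) requires diffusion of order $\sqrt n$ for every choice of $P$, whereas Theorem 2 requires only order $\log n$.

## 2. Proofs of Theorems 1 and 2

Lyapunov functions of pairwise differences are standard in synchronization theory [8]. The observation here is that an odd function of a pairwise difference has mean zero on $\Omega\times\Omega$, and that this product has the same spectral gap as $\Omega$.

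**Proof of Theorem 1.** Normalize the volume or counting measure on $\Omega$ to have mass one. Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\Omega^2)$. Fix $t>0$ and put
$$z(\xi,\eta)=x(t,\xi)-x(t,\eta),\qquad y(\xi,\eta)=(Lx)(t,\xi)-(Lx)(t,\eta).$$

The operator $H_h=e^{-hL}\otimes e^{-hL}$ has a symmetric Markov kernel $k_h$ on $\Omega^2$. Hence
$$\langle F,G-H_hG\rangle=\frac12\iint k_h(\omega,\omega')\,(F(\omega)-F(\omega'))^T(G(\omega)-G(\omega'))\,d\omega\,d\omega'.$$
On functions of mean zero, $H_h$ has norm $e^{-h\lambda_2}$. The function $\Phi(z)$ changes sign when $\xi$ and $\eta$ are exchanged, so it has mean zero. By (A),
$$\langle\nabla W(z),D(z-H_hz)\rangle\ge\langle\Phi(z),\Phi(z)-H_h\Phi(z)\rangle\ge(1-e^{-h\lambda_2})\|\Phi(z)\|_{L^2}^2.$$
Since $x(t,\cdot)$ is in the domain of $L$, we have $(z-H_hz)/h\to y$ in $L^2$ as $h\downarrow0$. Therefore
$$\langle\nabla W(z),Dy\rangle\ge\lambda_2\|\Phi(z)\|_{L^2}^2.$$

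By convexity of $\mathcal X$,
$$\partial_tz=\int_0^1J(x(t,\eta)+sz)\,z\,ds-Dy.$$
Combining the last two displays with (B) gives
$$\dot V\le\int_0^1\!\!\iint\Big(\nabla W(z)^TJ(x(t,\eta)+sz)z-\lambda_2|\Phi(z)|^2\Big)\,d\xi\,d\eta\,ds\le-cV.\qquad\blacksquare$$

**Proof of Theorem 2.** Replacing $x$ by $Qx$, we may assume $Q=I$ and $D=\operatorname{diag}(d_i)$. Write $a^{\langle r\rangle}=|a|^r\operatorname{sgn}a$, and set
$$W(z)=\frac1p|z|_p^p,\qquad \Phi_i(z)=\sqrt{\theta_pd_i}\;z_i^{\langle p/2\rangle}.$$
For $a>b$, Cauchy–Schwarz gives the Stroock–Varopoulos inequality
$$\big(a^{\langle p/2\rangle}-b^{\langle p/2\rangle}\big)^2=\frac{p^2}{4}\Big(\int_b^a|s|^{p/2-1}ds\Big)^2\le\frac1{\theta_p}(a-b)\big(a^{\langle p-1\rangle}-b^{\langle p-1\rangle}\big).$$
Applied to each coordinate, it proves (A).

We also have $|\Phi(z)|^2=\theta_p\nabla W(z)^TDz$. Differentiating $W(z+hAz)\le\|I+hA\|_p^p\,W(z)$ at $h=0^+$ gives
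$$\nabla W(z)^TAz\le p\,\mu_p(A)W(z).$$
Taking $A=J-\theta_p\lambda_2D$ proves (B) with constant $pc$.

Finally, Jensen's inequality and the triangle inequality give, for the normalized measure,
$$\|x-\bar x\|_{L^p}\le(pV)^{1/p}\le2\|x-\bar x\|_{L^p}.$$
The result follows from Theorem 1. $\blacksquare$

## 3. The gain over quadratic certificates

**Proof of Theorem 4.** We perturb the quadratic form. The gain in (B) will be of first order and the loss from (A) of second order.

Let $\|\cdot\|$ be the given norm. Since $J$ is bounded, there are $c_1>0$ and a neighbourhood of $I$ in $GL_n$ on which $\mu(G(J(x)-\lambda D)G^{-1})\le-c_1$ for all $x\in\mathcal X$. Take a nonzero smooth $\chi\ge0$ with compact support in that neighbourhood. Using Haar measure, put
$$W_1(z)=\int\|Gz\|^2\chi(G)\,dG.$$
This function is even, positive definite and homogeneous of degree two. It is smooth away from $0$, because $W_1(G_0z)=\int\|Gz\|^2\chi(GG_0^{-1})\,dG$ is smooth in $G_0$. Hence $\nabla W_1$ is odd and globally Lipschitz.

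For $A=J(x)-\lambda D$ and $t\ge0$, we have $W_1(e^{tA}z)\le e^{-2c_1t}W_1(z)$. So, for some $c_2>0$,
$$\nabla W_1(z)^T(J(x)-\lambda D)z\le-c_2|z|^2.$$

Let $S=\frac12(PD+D^TP)$ and $R=\frac12S^{-1/2}D^T\nabla W_1$. For small $s>0$ define
$$W(z)=\tfrac12z^TPz+sW_1(z),\qquad\Psi(z)=S^{1/2}z+sR(z).$$
Expanding the square gives
$$|\Psi(z)-\Psi(z')|^2=(\nabla W(z)-\nabla W(z'))^TD(z-z')+s^2|R(z)-R(z')|^2. \tag{3}$$
Since $R$ is Lipschitz and $S\succ0$, there is $C_1$ such that $|R(z)-R(z')|^2\le C_1|\Psi(z)-\Psi(z')|^2$ for all small $s$. Thus the odd map $\Phi=(1-C_1s^2)^{1/2}\Psi$ satisfies (A).

Taking $z'=0$ in (3) gives $|\Phi(z)|^2\ge\nabla W(z)^TDz-C_2s^2|z|^2$, with $C_2$ independent of $s$. Consequently
$$\nabla W(z)^TJ(x)z-\lambda|\Phi(z)|^2\le(-c_2s+\lambda C_2s^2)|z|^2.$$
Fix $s$ so that the coefficient on the right is negative. The function $W$ is comparable to $|z|^2$, and $|\Phi(z)|^2=O(|z|^2)$. So (B) holds for all $\lambda_2\ge\lambda'$, for some $\lambda'<\lambda$. Theorem 1 completes the proof. $\blacksquare$

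### Example 1: the Goodwin oscillator

Take the parameters of [1, Example 2], with $D=dI$, $d>0$ and $\mathcal X=\mathbb R^3_{\ge0}$:
$$f(x)=\Big(-0.01x_1+\frac9{1+x_3},\ \ 0.01x_1-0.01x_2,\ \ 0.01x_2-\frac{x_3}{1+x_3}\Big).$$
The Jacobian is $J_\gamma=J_0+\gamma be_3^T$, where $b=(-9,0,-1)^T$ and $\gamma=(1+x_3)^{-2}\in(0,1]$.

Let $\kappa$ be the infimum of those $k$ for which some $P\succ0$ satisfies $PJ_\gamma+J_\gamma^TP\preceq2kP$ for $\gamma=0,1$. Then (2) is feasible exactly when $\lambda_2d>\kappa$. We show that *uniformity holds for $\lambda_2d\ge\kappa'$, for some $\kappa'<\kappa$.*

The characteristic polynomial of $J_\gamma$ is
$$(s+0.01)^2(s+\gamma)+0.0009\gamma.$$
By the Routh–Hurwitz test, $J_1$ is Hurwitz and $J_{0.01}$ has an eigenvalue with positive real part. Hence $\kappa>0$, and $A_\gamma=J_\gamma-\kappa I$ is Hurwitz for $\gamma=0,1$.

*The infimum is attained.* Normalizing the trace and passing to a limit gives a nonzero $P\succeq0$ with
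$$M_i:=-(PA_i+A_i^TP)\succeq0\qquad(i=0,1).$$
If $Pz=0$, then $z^TM_iz=0$, so $M_iz=0$ and $PA_iz=0$. Thus $\ker P$ is invariant under $J_0$, $J_1$ and $be_3^T$. Either it lies in $e_3^\perp$, and $J_0=J_1$ on it, or it contains $b$, and $J_0=J_1$ on the quotient. Since $J_0$ and $J_1$ have no common eigenvalue and $P\ne0$, we get $\ker P=0$.

*A contracting norm exists.* Consider $\dot z=A_{\gamma(t)}z$ with measurable $\gamma(t)\in[0,1]$. The quantity $z^TPz$ is nonincreasing. Suppose it is a positive constant on $[0,1]$. Then $(1-\gamma)M_0z=\gamma M_1z=0$ almost everywhere.

This $z$ cannot solve $\dot z=A_0z$ or $\dot z=A_1z$ on any interval, since by analyticity that would contradict the Hurwitz property. It follows that $M_0z=M_1z=0$ throughout $[0,1]$. Subtracting gives $Pb\,(e_3^Tz)+e_3\,(b^TPz)=0$. Whether or not $Pb$ is parallel to $e_3$, this forces $e_3^Tz=0$. But then $\dot z=A_0z$, a contradiction.

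The solutions on $[0,1]$ with $z(0)^TPz(0)=1$ form a compact set, by Arzelà–Ascoli and weak-$*$ compactness of the functions $\gamma$. So all solutions obey $|z(t)|\le Ce^{-ct}|z(0)|$ with common constants $C,c>0$. As in [9], the formula
$$\|z(0)\|=\sup_{\gamma(\cdot),\,t\ge0}e^{ct}|z(t)|$$
defines a norm with $\mu(A_\gamma)\le-c$. Theorem 4 now applies with $\lambda=\kappa/d$.

### Example 2: $\log n$ in place of $\sqrt n$

Let $n\ge8$, $D=dI$ and $\mathcal X=\mathbb R^n$. Choose rationally independent $\omega_1,\dots,\omega_n>0$, and put
$$f_j(x)=\omega_j^{-1}\sin(\omega_j\psi(x)),\qquad\psi(x)=\ln\sum_i\cosh x_i.$$
Then $J=s\,\nabla\psi^T$, where $s_j=\cos(\omega_j\psi)$ and $|\nabla\psi|_1\le1$. For $p=\ln n$ we get $\|J\|_p\le n^{1/p}=e$ and $\theta_p\ge2/p$. Theorem 2 gives uniformity when
$$\lambda_2d>\tfrac e2\ln n.$$

Now suppose that (2) holds. Let $x=te_i$ with $t\to\infty$. By Kronecker's theorem, every matrix $se_i^T$ with $s\in\{\pm1\}^n$ is a limit of Jacobians. This family is invariant under conjugation by signed permutation matrices. Averaging $P$ over that group shows that a multiple of $I$ satisfies (2) for the family. Hence (2) requires
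$$\lambda_2d>\mu_2(\mathbf 1e_1^T)=\tfrac12(1+\sqrt n).$$
The condition $\mu(J)<0$ of [4] fails in every norm, since $J$ is singular.

## 4. Sharpness on graphs

For $p=2$, Theorem 3 is immediate: take $n=1$, $f(x)=\lambda_2x$ and a second eigenfunction. From now on $p\ne2$, and we may assume $\theta_p<\theta<1$.

**Proposition 5.** There are a complete graph with positive weights, a number $\lambda>0$, a nonconstant family $u=(u_a)$ of points in some $\mathbb R^n$, and a map $g\in C_c^\infty(\mathbb R^n,\mathbb R^n)$ that is constant near each $u_a$, such that
$$(Lu)_a=\lambda u_a+g(u_a),\qquad\lambda+\sup\|g'\|_p<\theta\lambda_2(L).$$

Taking $f(x)=\lambda x+g(x)$ then proves Theorem 3 for graphs.

The construction is motivated by a classical fact. On the hyperbolic plane $\mathbb H$, the $L^p$ spectrum of $-\Delta$ begins at $\theta_p/4$, while the $L^2$ spectrum begins at $1/4$ [10, §5.7]. To pass to a compact space we use the following result, which is our only deep external input.

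**Fact.** *For every $\beta<1/4$ and $R>0$, there is a closed connected hyperbolic surface with first positive Laplace eigenvalue at least $\beta$ and injectivity radius greater than $R$.*

To see this, take a Weil–Petersson random surface and let the genus tend to infinity. The eigenvalue bound holds with probability tending to $1$, by Anantharaman and Monk [11]; a second proof is [12, Theorem 1.1]. By Mirzakhani and Petri [13, Theorem 4.1], the probability of having no closed geodesic of length at most $2R$ tends to
$$\exp\Big(-\int_0^{2R}\frac{\cosh t-1}{t}\,dt\Big)>0.$$
So the two events intersect in large genus.

**Proof of Proposition 5.**

*Step 0: constants.* If $1<p<\infty$, put $q=p$. Otherwise choose $q\in(1,2)$ with $\theta_q<\theta$. Let $\nu=\theta_q/4=\frac1q(1-\frac1q)$.

Choose $\beta<1/4$ with $\nu<\theta\beta$. Then choose small $h\in(0,1]$ and $\gamma>0$ such that $\lambda:=1-e^{-h\nu}$ satisfies
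$$\lambda+4\gamma<\theta(1-e^{-h\beta}). \tag{4}$$

Let $d$ denote hyperbolic distance, and let $k$ be the heat kernel of $\mathbb H$ at time $h$. It is a positive continuous radial probability kernel with Gaussian decay [10]. Fix $o\in\mathbb H$ and put
$$m=\int k(o,\eta)\,d(o,\eta)\,d\eta,\qquad \omega(\rho)=\int\sup_{d(\eta,\eta')\le\rho}|k(o,\eta)-k(o,\eta')|\,d\eta.$$
Then $m<\infty$, and $\omega(\rho)\to0$ as $\rho\to0$ by dominated convergence. Set
$$c_0=\frac{\lambda}{2(2+m)}<1,\qquad C_0=\frac5{c_0}.$$

By comparison of areas, there is an integer $M$ with the following property: for every $\delta\le c_0/3$, a hyperbolic disc of radius $3\delta/c_0$ contains at most $M$ points with mutual distances at least $\delta$. Fix $\delta\le c_0/3$ with $C_0\,\omega(C_0\delta)<\gamma/(8M)$, and set
$$\tau=\frac\delta{4M},\qquad\epsilon=\min\Big(\frac\lambda2,\frac{\gamma\tau}2\Big).$$

*Step 1: an approximate eigenfunction.* Let $F=\cosh d(o,\cdot)$. Then $\Delta F=2F$ and $|\nabla F|^2=F^2-1$. For $1/q<s<1$ it follows that
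$$(\Delta+\nu)F^{-s}=(\nu-s(1-s))F^{-s}-s(s+1)F^{-s-2},\qquad|\nabla F^{-s}|\le sF^{-s}.$$
As $s\downarrow1/q$, we have $s(1-s)\to\nu$ and $\|F^{-s}\|_{L^q}^q=2\pi/(sq-1)\to\infty$, while $\|F^{-s-2}\|_{L^q}$ stays bounded.

Take $s$ close to $1/q$, cut off smoothly at a large radius, and normalize. This gives a smooth radial function $\phi$, supported in a disc of some radius $R\ge1$, with
$$\|\phi\|_{L^q}=1,\qquad\|\nabla\phi\|_{L^q}\le1,\qquad\|(\Delta+\nu)\phi\|_{L^q}\le\epsilon.$$

*Step 2: an embedding into $L^q$.* In Steps 2–5, $\|\cdot\|$ is the $L^q$ norm. Regard $\phi$ as a function of the radius, and define $U(\xi)=\phi(d(\xi,\cdot))\in L^q(\mathbb H)$. Let $K=e^{h\Delta}$ act in the variable $\xi$. We claim that
$$\|KU(\xi)-(1-\lambda)U(\xi)\|\le\epsilon, \tag{5}$$
$$c_0\min(1,d(\xi,\eta))\le\|U(\xi)-U(\eta)\|\le d(\xi,\eta). \tag{6}$$

By symmetry of the distance, $\|(\Delta_\xi+\nu)U(\xi)\|\le\epsilon$ for every $\xi$. So (5) follows from Minkowski's inequality and
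$$KU-e^{-h\nu}U=\int_0^he^{-\nu(h-t)}e^{t\Delta}(\Delta+\nu)U\,dt.$$
The upper bound in (6) follows by integrating along a geodesic and using $\|\nabla\phi\|\le1$.

For the lower bound, note that $\|U(\xi)-U(\eta)\|=\sigma(d(\xi,\eta))$ for some function $\sigma$, by isometry invariance. Two points at distance $r'$ can be joined by at most $2+r'/r$ steps of length exactly $r$. Thus $\sigma(r')\le(2+r'/r)\sigma(r)$. By (5),
$$\frac\lambda2\le\|U(o)-KU(o)\|\le\int k(o,\eta)\,\sigma(d(o,\eta))\,d\eta\le\Big(2+\frac mr\Big)\sigma(r).$$
This proves (6).

Now use the Fact to choose a closed surface $X$ with spectral gap at least $\beta$ and injectivity radius greater than $3R$. Define $U:X\to L^q(X)$ and $K$ by the same formulas on $X$.

Both (5) and (6) remain true. The proof of (5) is unchanged. If $d(\xi,\eta)<2R$, the supports of $U(\xi)$ and $U(\eta)$ lie in an embedded disc of radius $3R$, so (6) reduces to the statement on $\mathbb H$. If $d(\xi,\eta)\ge2R$, then $\|U(\xi)-U(\eta)\|=2^{1/q}$, and (6) again holds. From here on we work on $X$.

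*Step 3: small cells with separated averages.* For $Y\subset X$, let $u_Y$ be the average of $U$ over $Y$. We construct a finite partition of $X$ with
$$\operatorname{diam}Y\le C_0\delta,\qquad\|u_Y-u_{Y'}\|\ge\tau\quad(Y\ne Y'). \tag{7}$$

Start with the Voronoi cells $V_i$ of a maximal $\delta$-separated set $\{\xi_i\}$. Each $V_i$ lies within distance $\delta$ of $\xi_i$, so $\|u_{V_i}-U(\xi_i)\|\le\delta$. Whenever two current cells have averages less than $\tau$ apart, merge them. The process terminates, and the second condition in (7) then holds.

A merger moves each of the two averages by less than $\tau$. By induction, if a cell $Y$ consists of $j$ Voronoi cells, then $\|u_{V_i}-u_Y\|\le(j-1)\tau$ for each of them. If $j\le2M$, any two of its centres therefore satisfy
$$\|U(\xi_i)-U(\xi_{i'})\|<2\delta+4M\tau=3\delta\le c_0.$$
By (6), $d(\xi_i,\xi_{i'})<3\delta/c_0$, and so in fact $j\le M$.

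Thus merging two cells with at most $M$ constituents gives another such cell. All final cells consequently have diameter at most $2\delta+3\delta/c_0\le C_0\delta$, which proves (7). There are at least two cells, since $C_0\delta<2<\operatorname{diam}X$.

*Step 4: the discretization error.* Let $\Pi$ be averaging over the cells, and let $u=\Pi U$. The function
$$(I-\Pi K\Pi-\lambda)u=\Pi\big((1-\lambda)U-KU\big)+\Pi K(U-\Pi U) \tag{8}$$
is constant on each cell $Y$. Call its value there $g_Y$.

Let $k_X$ be the kernel of $K$. Since $U-\Pi U$ has mean zero on each cell,
$$K(U-\Pi U)(\xi)=\int_X\big(k_X(\xi,\cdot)-\Pi k_X(\xi,\cdot)\big)(U-\Pi U).$$
The second factor has norm at most $C_0\delta$ everywhere. The kernel $k_X$ is the sum of $k$ over the deck group. Unfolding to $\mathbb H$ shows that the first factor has $L^1(X)$ norm at most $\omega(C_0\delta)$.

Together with (5), this gives $\|g_Y\|\le\epsilon+C_0\delta\,\omega(C_0\delta)<\gamma\tau$. Therefore
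$$\max_Y\|g_Y\|<\gamma\min_{Y\ne Y'}\|u_Y-u_{Y'}\|. \tag{9}$$

*Step 5: the graph.* Both sides of (9) vary continuously when the partition is changed on sets of small area. We may therefore keep (9) and assume that each cell has a rational fraction of the total area. Cut the cells into pieces, all of the same area. These pieces are the vertices of our graph.

Let $L$ be the matrix of $I-\Pi K\Pi$ on functions that are constant on pieces. It is symmetric, annihilates constants, and has negative off-diagonal entries. It is thus the Laplacian of a complete graph with positive weights.

If $v$ has mean zero, so does $\Pi v$, and $\langle\Pi v,K\Pi v\rangle\le e^{-h\beta}\langle v,v\rangle$. Hence
$$\lambda_2(L)\ge1-e^{-h\beta}. \tag{10}$$
For a piece $a\subset Y$, put $u_a=u_Y$. By (8), $(Lu)_a-\lambda u_a=g_Y$.

*Step 6: the vector field.* The graph is now fixed, and each $g_Y$ is a fixed linear combination of the vectors $u_{Y'}$. Thus (9) survives small perturbations of these vectors, as well as linear isometric embeddings. Approximating them by simple functions, we may assume that they lie in a finite-dimensional $\ell^q$ space.

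If $p\in\{1,\infty\}$, embed that space isometrically in an $L^p$ space and approximate by simple functions again. For $p=1$, use a multiple of $y\mapsto\sum y_iZ_i$, where the $Z_i$ are independent standard symmetric $q$-stable random variables. For $p=\infty$, regard $y$ as a function on the dual unit ball. In every case we obtain (9) in $(\mathbb R^n,|\cdot|_p)$ for some $n$.

Let $\tau'=\min_{Y\ne Y'}|u_Y-u_{Y'}|_p$. Choose a smooth $\chi$ that equals $1$ near $0$, is supported in $\{|y|_p<\tau'/2\}$, and is $(4/\tau')$-Lipschitz for $|\cdot|_p$. For example, mollify the function that decreases linearly from $1$ to $0$ as $|y|_p$ goes from $\tau'/8$ to $3\tau'/8$. Set
$$g(y)=\sum_Y\chi(y-u_Y)\,g_Y.$$
The summands have disjoint supports. So $g=g_Y$ near $u_Y$, and $\|g'\|_p\le4\gamma$ by (9). Inequalities (4) and (10) complete the proof. $\blacksquare$

## 5. Sharpness on smooth domains in $\mathbb R^3$

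We realize the graph by chambers joined by thin tubes. This device is classical [14], and we prove the estimates we need.

Fix the data of Proposition 5, with vertices $1,\dots,N$. In this section $L$ is the graph Laplacian, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. Constants are independent of the small parameter $\varepsilon>0$.

**The domain.** Choose points $c_1,\dots,c_N$ on the moment curve in $\mathbb R^3$. The segments $[c_a,c_b]$ then meet only at common endpoints. Dilate the configuration until the balls $B_a$ of volume one centred at $c_a$ have disjoint closures, and each segment avoids the closures of all balls other than its own two.

Let $\ell_{ab}=\operatorname{dist}(B_a,B_b)$. Around each segment add a round tube of cross-sectional area $\varepsilon w_{ab}\ell_{ab}$. For small $\varepsilon$ the tubes are disjoint outside the balls. Let $Z_{ab}$ be the part of the tube between the two planes perpendicular to its axis that are tangent to $B_a$ and $B_b$. It is a right cylinder of length $\ell_{ab}$.

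The boundary is smooth except along the circles where tubes meet spheres. Near such a circle it is the radial graph, about $c_a$, of the maximum of two smooth functions. Replace this by a regularized maximum, adding total volume at most $\varepsilon$ and making no change near the cylinders $Z_{ab}$. Call the resulting smooth connected domain $\Omega$.

Cutting each tube at its midpoint splits $\Omega$ into uniformly bounded sets $\Omega_a\supset B_a$. Each is star-shaped about $c_a$, and $|\Omega_a\setminus B_a|=O(\varepsilon)$.

Let $A=-\varepsilon^{-1}\Delta$ on $\Omega$, with Neumann conditions. For a function $v$, put $\hat v_a=\int_{B_a}v$. For $y=(y_a)$, let $Ey$ be the function equal to $y_a$ on $\Omega_a$.

**Lemma 6.** If $Av=F$ and $\|v\|,\|F\|=O(1)$, then
$$\|v-E\hat v\|=O(\varepsilon^{1/2}),\qquad L\hat v=\hat F+O(\varepsilon^{1/4}).$$

**Proof.** We have $\|\nabla v\|^2=\varepsilon\langle F,v\rangle=O(\varepsilon)$. The Poincaré and trace inequalities on the fixed ball $B_a$ give
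$$\|v-\hat v_a\|_{L^2(B_a)}+\|v-\hat v_a\|_{L^4(\partial B_a)}\le C\|\nabla v\|. \tag{11}$$
Apply the fundamental theorem of calculus along rays from $c_a$, starting at $\partial B_a$. The radius is bounded above and below on $\Omega_a\setminus B_a$, so
$$\int_{\Omega_a\setminus B_a}|v-\hat v_a|^2\le C\int_{\partial B_a}|v-\hat v_a|^2+C\int_{\Omega_a}|\nabla v|^2.$$
With (11), this proves the first estimate.

Let $v_{ab}$ be the mean of $v$ over the end disc of $Z_{ab}$ that touches $B_a$. Project this disc along the axis onto the adjacent cap of $\partial B_a$. The disc and the cap have area comparable to $\varepsilon$. The region $G$ between them has volume $O(\varepsilon^2)$. Integration along the axis and Hölder's inequality give
$$|v_{ab}-\hat v_a|\le C\varepsilon^{-1/4}\|v-\hat v_a\|_{L^4(\partial B_a)}+C\varepsilon^{-1}|G|^{1/2}\|\nabla v\|=O(\varepsilon^{1/4}).$$

Let $\psi_a$ equal $1$ on the component of $\Omega\setminus\bigcup Z_{bc}$ containing $B_a$, and $0$ on the other components. Interpolate affinely along each cylinder. Testing $Av=F$ against $\psi_a$ gives
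$$\sum_{b\ne a}w_{ab}(v_{ab}-v_{ba})=\int_\Omega F\psi_a=\hat F_a+O(\varepsilon^{1/2}).$$
This proves the second estimate. $\blacksquare$

**Proof of Theorem 3 for domains.** First we show that
$$\liminf_{\varepsilon\to0}\lambda_2(A)\ge\lambda_2(L). \tag{12}$$
Otherwise $\lambda_2(A)\to\ell<\lambda_2(L)$ along a sequence. Apply Lemma 6 to normalized second eigenfunctions $v$. A subsequence of the vectors $\hat v$ converges to some $y$ with $|y|=1$, $\sum y_a=0$ and $Ly=\ell y$. This is impossible.

Since $0<\lambda<\lambda_2(L)$, the matrix $L-\lambda$ is invertible. By (12), the resolvent $(A-\lambda)^{-1}$ is bounded uniformly for small $\varepsilon$. As $g$ is bounded and Lipschitz, the map
$$T(x)=(A-\lambda)^{-1}g(x)$$
is continuous on $L^2(\Omega;\mathbb R^n)$ and has relatively compact range.

Suppose $\|x-Eu\|\le\eta$, and let $v=T(x)$. Both $v$ and $Av=\lambda v+g(x)$ are bounded in $L^2$, uniformly in $x$ and $\varepsilon$. Lemma 6 and Proposition 5 give
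$$\big((L-\lambda)(\hat v-u)\big)_a=\int_{B_a}\big(g(x)-g(u_a)\big)+O(\varepsilon^{1/4}).$$
Because $g'(u_a)=0$ and $g''$ is bounded, $|g(y)-g(u_a)|\le C|y-u_a|^2$ for all $y$. The integral is therefore $O(\eta^2)$. Using Lemma 6 again,
$$\|T(x)-Eu\|\le C(\eta^2+\varepsilon^{1/4}).$$

Fix $\eta>0$ with $C\eta\le\frac12$ and $2\eta<\max_{a,b}|u_a-u_b|$. For small $\varepsilon$, the map $T$ preserves the closed ball of radius $\eta$ about $Eu$. Schauder's theorem gives a fixed point $x$ in this ball. It is not constant, since a constant in the ball would be within $\eta$ of every $u_a$.

By elliptic regularity, $x$ is a smooth Neumann solution of
$$\Delta x+f(x)=0,\qquad f(y):=\varepsilon(\lambda y+g(y)).$$
The second Neumann eigenvalue of $\Omega$ is $\varepsilon\lambda_2(A)$. By Proposition 5 and (12), for small $\varepsilon$,
$$\sup\|f'\|_p\le\varepsilon\big(\lambda+\sup\|g'\|_p\big)<\theta\,\varepsilon\lambda_2(A).\qquad\blacksquare$$

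## 6. A ten-vertex counterexample

This example is independent of Sections 4 and 5. The unweighted Petersen graph is 3-regular, has girth five, and has $\lambda_2=2$. Any two nonadjacent vertices have exactly one common neighbour.

Define a map $u$ from the vertices to $\mathbb R^{45}$, with one coordinate for each pair of vertices. Order each pair arbitrarily as $(a,b)$.

* If $a,b$ are adjacent, the coordinate is $6$ at $a$ and $7$ at the two other neighbours of $a$. It is $-6$ at $b$ and $-7$ at the two other neighbours of $b$.
* If $a,b$ are not adjacent, the coordinate is $8$ at $a$ and $5$ at the two neighbours of $a$ not adjacent to $b$. It is $-8$ at $b$ and $-5$ at the two neighbours of $b$ not adjacent to $a$.

All other values are $0$. For each pair $(a,b)$, direct inspection gives:

| Pair | Own coordinate of $u_a-u_b$ | Other coordinates, in modulus | Own coordinate of $(Lu)_a-(Lu)_b$ |
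|---|---|---|---|
| adjacent | $12$ | $\le10$ | $20$ |
| nonadjacent | $16$ | $\le14$ | $28$ |

Hence, for a fixed small $h>0$, the map $u_a\mapsto u_a+h(Lu)_a$ is $(1+\frac74h)$-Lipschitz in $\ell^\infty$.

Extend it to $\mathbb R^{45}$ coordinatewise by McShane's theorem. Then mollify at a small scale, and restore the ten prescribed values with small bump functions. This gives a smooth $(1+1.8h)$-Lipschitz extension $F$.

The field $f=(F-\mathrm{id})/h$ satisfies $f(u_a)=(Lu)_a$ and
$$\mu_\infty(J)\le\frac{\|I+hJ\|_\infty-1}{h}\le1.8<2=\lambda_2.$$
Yet $u$ is a nonconstant equilibrium of (1) with $D=I$.
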